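\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ehk}{\operatorname{e_{HK}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
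\newcommand{\bc}{\mathbf{c}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tB}{\widetilde{B}}

\begin{document}

\title{Products of Frobenius twists and test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aberbach and Polstra that an $F$-regular local ring of dimension at most $4$, essentially of finite type over a field of characteristic $p>5$, is strongly $F$-regular. The argument shows, in every dimension and with no Cohen-Macaulay hypothesis, that the test ideal equals the finitistic test ideal when the anti-canonical algebra is Noetherian on the punctured spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The tight closure theory of Hochster and Huneke \cite{HH90} singles out three classes of rings of prime characteristic $p>0$. Let $R$ be a Noetherian domain of characteristic $p$. Write $q=p^e$, and let $F^e_*R$ be the ring $R$ viewed as an $R$-algebra through $r\mapsto r^q$. An element $x$ lies in the tight closure $I^*$ of an ideal $I$ if some $c\neq0$ satisfies $cx^q\in I^{[q]}$ for all large $q$. One calls $R$ \emph{weakly $F$-regular} if $I^*=I$ for all $I$, and \emph{$F$-regular} if the same holds in all localizations of $R$. One calls $R$ \emph{strongly $F$-regular} if every $c\neq 0$ admits an $e$ for which $R\to F^e_*R$, $1\mapsto F^e_*c$, is pure. Each condition implies the one before it, and the converses are long-standing problems. The purpose of this article is to give a short proof of the main theorem of Aberbach and Polstra in \cite{AP19}.

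\begin{Theoremx}\label{A}
Let $(R,\fm,k)$ be an $F$-regular local ring, essentially of finite type over a field of characteristic $p>5$, with $\dim R\leq 4$. Then $R$ is strongly $F$-regular.
\end{Theoremx}

As in \cite{AP19}, the bounds on $p$ and on the dimension are needed only to quote a finite generation theorem for threefolds due to Das and Waldron \cite{DW}. It concerns, in our application, the \emph{anti-canonical algebra} $\bigoplus_{n\geq0}K^{(n)}$, where $K$ is an ideal of pure height $1$ whose class is inverse to the canonical class. The step we simplify is the passage from finite generation on the punctured spectrum to tight closure at the closed point. The closest earlier results are these.
\begin{enumerate}
\item Weak and strong $F$-regularity agree in dimension at most $3$ by Williams \cite{Wil}, and for rings which are $\Q$-Gorenstein on the punctured spectrum by MacCrimmon \cite{Mac}.
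\item They agree for $\mathbb N$-graded rings over a field by Lyubeznik and Smith \cite{LS}.
\item They agree when the anti-canonical algebra is Noetherian, by an unpublished theorem of Singh; see \cite{CEMS}.
\item Aberbach and Polstra \cite{AP19,AP22} obtained Theorem~\ref{A} by bounding how long a Koszul cohomology class can survive in the direct system defining local cohomology. These \emph{local cohomology bounds} come from specially constructed parameters which annihilate a family of $\Ext$-modules at a linear rate.
\item Aberbach, Huneke, and Polstra \cite{AHP} streamlined that method and extended it to excellent weakly $F$-regular rings whose anti-canonical algebra is Noetherian on the punctured spectrum. Theirs is the simplest earlier proof known to us. It retains the local cohomology bounds and the special parameters, and it derives the linear annihilation from Faltings' annihilator theorem and the Cohen-Macaulay property of the localized anti-canonical algebras.
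\end{enumerate}

Our general result needs only a bound on analytic spreads. For a nonzero ideal $I$ and a prime $P$, put $\ell_P(I)=\dim\bigl(R[It]\otimes_R\kappa(P)\bigr)$.

\begin{Theoremx}\label{B}
Let $(R,\fm,k)$ be a normal local domain of characteristic $p>0$ which is a homomorphic image of a Gorenstein local ring. Let $K$ be an anti-canonical ideal and $E$ the injective hull of $k$. Assume that for some $m\geq1$
\begin{equation}\tag{$\star$}\label{star}
\ell_P(K^{(m)})<\Ht P\quad\text{for all primes $P\neq\fm$ with $\Ht P\geq2$.}
\end{equation}
Then $0^*_E=0^{*,fg}_E$. Hence the test ideal of $R$ equals its finitistic test ideal, and if $R$ is weakly $F$-regular then it is strongly $F$-regular. Condition \eqref{star} holds in each of the following cases:
\begin{enumerate}
\item[(a)] some $K^{(m)}$ is principal in codimension $2$ and has analytic spread at most $2$ on the punctured spectrum;
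\item[(b)] the anti-canonical algebra of $R_P$ is Noetherian for every $P\neq\fm$.
\end{enumerate}
\end{Theoremx}

Case (b) answers \cite[Question~2]{AP19}. It also removes the Cohen-Macaulay hypothesis on the anti-canonical algebra which \cite{AHP} needs for the equality of test ideals.

For Cohen-Macaulay rings, case (a) is the second theorem in the introduction of \cite{AP19}, with one caveat. That statement lists the two conditions in (a) separately, and we take the same exponent $m$ in both. The proof in \cite{AP19} also works with a common exponent, which it obtains from \cite[Proposition~2.10]{AP19}. Theorem~\ref{B} covers every ring for which this reduction is valid. The cited proposition is false in general, however (Example~\ref{example}), and we make no claim when the reduction fails. This point has no bearing on Theorem~\ref{A}.

Here is the idea of the proof. An element of $0^*_E$ satisfies one relation for each $e$, and we must realize all of these relations in a single finitely generated submodule of $E$. We assemble them into one relation over the product ring $\tR=\prod_eF^e_*R$. Tensor products commute with direct limits, so a single relation automatically holds in a finitely generated submodule. It therefore suffices to control the kernel of
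\[
E\otimes_R\tR\longrightarrow\prod_e\,(E\otimes_RF^e_*R).
\]
For this we place $E\otimes_R\tR$ between two top local cohomology modules over a Rees algebra. One is handled by colon capturing and the other by counting degrees. The intermediate cohomology, which the earlier proofs annihilate at a linear rate, drops out by Grothendieck vanishing, because that theorem applies to arbitrary modules. No local cohomology bounds, linear annihilation estimates, or special parameters are needed.

Several of the ingredients are borrowed. Studying $E$ through the anti-canonical algebra goes back to Watanabe \cite{Wat}, and the role of analytic spread on the punctured spectrum was found in \cite{AP19}. Lemma~\ref{colon} is the usual colon capturing argument with uniform annihilators of local cohomology, due to Roberts, Schenzel, and Hochster and Huneke. Lemma~\ref{degree} is in the spirit of the degree argument of \cite{LS}. The sequence in Lemma~\ref{sequence} is a relative of the Sancho de Salas sequence. Encoding uniformity in an infinite product is familiar from Schoutens' ultraproduct methods and from Gabber's construction of big Cohen-Macaulay algebras.

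The same argument recovers the result of \cite{AP19} on the $F$-signature $s(R)$, again under hypothesis \eqref{star}.

\begin{Theoremx}\label{C}
Let $(R,\fm,k)$ be an $F$-finite weakly $F$-regular local ring of dimension $d$ which satisfies \eqref{star}, and let $a_e(R)$ be the free rank of $F^e_*R$. There are an irreducible $\fm$-primary ideal $J$ and a socle generator $u$ modulo $J$ such that for all $e$
\[
\frac{a_e(R)}{\rank F^e_*R}=\frac{\lambda(R/J^{[q]})-\lambda(R/(J,u)^{[q]})}{q^d}.
\]
Consequently $s(R)=\ehk(J)-\ehk((J,u))$.
\end{Theoremx}

Section~\ref{background} collects standard facts. Section~\ref{products} contains the three lemmas on which the proof rests. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{equality} and Theorem~\ref{C} in Section~\ref{signature}. Section~\ref{questions}, which the proofs do not use, contains the example mentioned above and a question.

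\section{Background and preliminaries}\label{background}

Unless we say otherwise, $(R,\fm,k)$ is a normal local domain of characteristic $p$ and dimension $d$ which is a homomorphic image of a Gorenstein local ring. The last condition holds whenever $R$ is Cohen-Macaulay and has a canonical module \cite[Theorem~3.3.6]{BH}. We write $L$ for the fraction field and $E$ for the injective hull of $k$. The letter $q$ always means $p^e$.

\subsection{Tight closure}\label{tight}
An element $\eta$ of an $R$-module $M$ belongs to $0^*_M$ if there is $0\neq c\in R$ such that $\eta\otimes F^e_*c=0$ in $M\otimes_RF^e_*R$ for all $e\gg0$. The submodule $0^{*,fg}_E\subseteq0^*_E$ is the union of the $0^*_M$ over the finitely generated submodules $M\subseteq E$. The test ideal is $\Ann_R0^*_E$, and the finitistic test ideal is $\Ann_R0^{*,fg}_E$; see \cite[Proposition~8.23]{HH90}.

If $R$ is weakly $F$-regular, then $0^{*,fg}_E=0$ by \cite[Proposition~8.7]{HH90}. If $0^*_E=0$, then $R$ is strongly $F$-regular, because a map $R\to N$ is pure exactly when $E\to E\otimes_RN$ does not kill the socle.

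\subsection{Local cohomology of arbitrary modules}
Local cohomology commutes with direct limits, so Grothendieck vanishing gives the following for all $R$-modules, finitely generated or not.
\begin{enumerate}
\item[(V1)] If $\dim R/P<a$ for every $P$ in the support of $M$, then $H^a_\fm(M)=0$.
\item[(V2)] If $M\to N$ is an isomorphism at all primes of height at most $1$, then $H^d_\fm(M)\to H^d_\fm(N)$ is an isomorphism.
\item[(V3)] There is a natural isomorphism $H^d_\fm(M)\otimes_RN\cong H^d_\fm(M\otimes_RN)$.
\end{enumerate}
Indeed, (V2) follows from (V1) applied to the kernel and cokernel, and (V3) follows from right exactness of $H^d_\fm$.

\subsection{Anti-canonical algebras and analytic spread}
Fix an anti-canonical ideal $K$. For $n\in\Z$ let $K^{(n)}=\bigcap_{\Ht P=1}(KR_P)^n\subseteq L$. Then $\omega=K^{(-1)}$ is a canonical module, and $H^d_\fm(\omega)\cong E$ by local duality. The next lemma is well known (compare \cite{CHS,AP19,AHP}); we include a proof.

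\begin{lemma}\label{spread}
If $\bigoplus_{n\geq0}K^{(n)}R_P$ is Noetherian for every $P\neq\fm$, then \eqref{star} holds for some $m$.
\end{lemma}

\begin{proof}
Let $U_m$ be the set of primes $P$ such that $(K^{(m)})^nR_P=K^{(mn)}R_P$ for all $n\geq1$. Its complement is the union of the sets $V(Q)$, where $Q$ runs over the embedded primes of the powers of $K^{(m)}$. There are finitely many such $Q$ by Brodmann's theorem \cite{Bro}, so $U_m$ is open. Also $U_m\subseteq U_{m'}$ when $m$ divides $m'$. A Noetherian $\mathbb N$-graded ring has a standard graded Veronese subring, so the $U_m$ cover the punctured spectrum. By quasi-compactness a single $U_m$ covers it.

Let $P\neq\fm$ have height at least $2$. Then $A=R_P[K^{(m)}t]$ is a direct sum of reflexive $R_P$-modules, so a regular sequence of length $2$ in $PR_P$ is regular on $A$. Hence $\ell_P(K^{(m)})=\dim A/PA\leq\dim A-2\leq\Ht P-1$.
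\end{proof}

\section{Local cohomology and products of Frobenius twists}\label{products}

In this section $d\geq2$, and $B$ is a finitely generated graded $R$-subalgebra of $R[t]$ with $B_1\neq0$. Let $B_+$ be its irrelevant ideal and $\fM=\fm+B_+$. Then $B\otimes_RL=L[t]$ and $\dim B=\Ht\fM=d+1$. In particular $\dim B/\fm B\leq d$.

\subsection{The product ring}
Put
\[
\tR=\prod_{e\geq0}F^e_*R\ \subseteq\ \tB=\prod_{e\geq0}F^e_*B.
\]
An element of $\tB$ is a sequence $u=(u_e)$ in $B$, and $b\in B$ acts by $b\cdot u=(b^qu_e)$. Since an ideal $\fq\subseteq B$ is finitely generated,
\begin{equation}\label{membership}
u\in\fq\tB\quad\Longleftrightarrow\quad u_e\in\fq^{[q]}\text{ for all }e.
\end{equation}
For $c\in R$ we write $\bc$ for the constant sequence $(c,c,c,\ldots)\in\tR$. It should not be confused with the image $(c,c^p,c^{p^2},\ldots)$ of $c$.

Let $G$ be an additive functor, such as a local cohomology functor. The projections send $\xi\in G(\tB)$ to its \emph{components} $\xi_e\in G(F^e_*B)$. We call $\xi$ \emph{null} if all of its components are zero. Multiplication by $\bc$ is a $B$-linear endomorphism of $\tB$, so it acts on $G(\tB)$, and $(\bc\xi)_e=(F^e_*c)\xi_e$. We use the same language for $\tR$. Recall that local cohomology commutes with $F^e_*$.

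\subsection{Two top local cohomology modules}

\begin{lemma}\label{colon}
There is $0\neq c\in R$ such that $cH^d_\fM(B)=0$ and $\bc$ kills every null element of $H^{d+1}_\fM(\tB)$.
\end{lemma}

\begin{proof}
Let $n=d+1$, and write $B_\fM=S/\fp$ with $S$ Gorenstein local. For $i<n$, the module $H^i_\fM(B)$ is Matlis dual to $\Ext^j_S(B_\fM,S)$ with $j=\dim S-i>\Ht\fp$. These finitely generated $B_\fM$-modules vanish after tensoring with $L$, because $L[t]$ is Cohen-Macaulay. So some $0\neq c_0\in R$ kills $H^i_\fM(B)$ for all $i<n$. By \cite[Corollary~8.1.4]{BH}, the element $c_1=c_0^n$ then satisfies
\[
c_1\bigl((y_1,\ldots,y_{n-1}):y_n\bigr)\subseteq(y_1,\ldots,y_{n-1})
\]
for every system of parameters $y_1,\ldots,y_n$ of $B_\fM$.

Suppose that $(y_1\cdots y_n)^sv\in(y_1^{s+1},\ldots,y_n^{s+1})$ in $B_\fM$. Subtracting a multiple of $y_n^{s+1}$ and cancelling $y_n^s$ gives $c_1(y_1\cdots y_{n-1})^sv\in(y_1^{s+1},\ldots,y_{n-1}^{s+1},y_n)$. Repeat this with the other parameters. With $c=c_1^n$ we obtain, for every system of parameters,
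\begin{equation}\label{capture}
\Bigl[\frac{v}{y_1\cdots y_n}\Bigr]=0\text{ in }H^n_\fM(B)\quad\Longrightarrow\quad cv\in(y_1,\ldots,y_n)B_\fM.
\end{equation}

Every $\xi\in H^n_\fM(\tB)=H^n_\fM(B)\otimes_B\tB$ has the form $[1/(y_1\cdots y_n)]\otimes u$, where $u\in\tB$ and $y_1,\ldots,y_n\in B$ are parameters of $B_\fM$. Let $\fq=(y_1,\ldots,y_n)B_\fM\cap B$. The components of $\xi$ are the classes $[u_e/(y_1\cdots y_n)^q]$. If they vanish, then \eqref{capture} gives $cu_e\in\fq^{[q]}B_\fM\cap B$, and this contraction equals $\fq^{[q]}$ because $\fq^{[q]}$ is $\fM$-primary. By \eqref{membership} we have $\bc u\in\fq\tB$, so $\bc\xi=0$.
\end{proof}

\begin{lemma}\label{degree}
Every null element of $H^d_{B_+}(\tB)$ is zero.
\end{lemma}

\begin{proof}
Since $\dim B/\fm B\leq d$, there are homogeneous $z_1,\ldots,z_d\in B_+$ such that $B/(\fm,z_1,\ldots,z_d)B$ vanishes in large degrees. By Nakayama's lemma so does $B/(z_1,\ldots,z_d)$. Thus the $z_i$ generate $B_+$ up to radical, and $B$ is a finite graded module over the polynomial ring $A=R[Z_1,\ldots,Z_d]$, where $Z_i$ acts as $z_i$ and has the same degree. Let $z=z_1\cdots z_d$ and $\delta=\sum\deg z_i$.

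For a graded $A$-module $N$ and $s\geq1$, consider the natural degree-preserving map
\[
\varphi_s\colon\bigl(N/(Z_1^s,\ldots,Z_d^s)N\bigr)(s\delta)\longrightarrow H^d_{A_+}(N),\qquad v\longmapsto\Bigl[\frac{v}{(Z_1\cdots Z_d)^s}\Bigr].
\]
For $N=A$, the target is $R$-free on the monomials $Z_1^{-i_1}\cdots Z_d^{-i_d}$ with all $i_j\geq1$, and $\varphi_s$ is an isomorphism onto the span of those with all $i_j\leq s$. So it is bijective in degrees $\geq-s$. Choose a finite graded free presentation of $B$ over $A$, and choose $a\geq0$ bounding the degrees of the generators of both free modules. The source and target of $\varphi_s$ are right exact in $N$. Hence for $N=B$ and every $s$, the map $\varphi_s$ is bijective in degrees $\geq a-s$.

Now let $\zeta=[u/z^n]\in H^d_{B_+}(\tB)$ be null, with $n\geq1$, and put $s=n\delta+a$. For every $e$,
\[
\varphi_{sq}\bigl(z^{(s-n)q}u_e\bigr)=[u_e/z^{nq}]=0.
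\]
In the source of $\varphi_{sq}$, the homogeneous parts of $z^{(s-n)q}u_e$ have degree at least $-nq\delta\geq a-sq$. Therefore $z^{(s-n)q}u_e\in(z_1^{sq},\ldots,z_d^{sq})$ for all $e$. By \eqref{membership}, $z^{s-n}\cdot u\in(z_1^s,\ldots,z_d^s)\tB$, so $\zeta=0$.
\end{proof}

\subsection{An exact sequence}
For the rest of this section assume that
\begin{equation}\label{small}
\dim\bigl(B\otimes_R\kappa(P)\bigr)\leq\max\{1,\Ht P-1\}\quad\text{for every prime }P\neq\fm.
\end{equation}

\begin{lemma}\label{sequence}
For every $B$-module $N$ there is an exact sequence, natural in $N$,
\[
H^d_\fM(N)\longrightarrow H^d_{B_+}(N)\xrightarrow{\ \partial\ }H^d_\fm\bigl(H^1_{B_+}(N)\bigr)\longrightarrow H^{d+1}_\fM(N).
\]
\end{lemma}

\begin{proof}
We use the spectral sequence $E_2^{a,b}=H^a_\fm(H^b_{B_+}(N))\Rightarrow H^{a+b}_\fM(N)$, which vanishes for $a>d$.

Let $b\geq2$, and let $P\neq\fm$ be in the support of the $R$-module $H^b_{B_+}(N)$. As in the proof of Lemma~\ref{degree}, the ideal $B_+B_P$ is generated up to radical by $\dim(B\otimes_R\kappa(P))$ elements. This number must be at least $b$. So \eqref{small} gives $\Ht P>b$, and hence $\dim R/P<d-b$. It follows that $H^d_{B_+}(N)$ is supported only at $\fm$, so that $E_2^{0,d}=H^d_{B_+}(N)$. It also follows from (V1) that
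\[
E_2^{a,b}=0\qquad\text{whenever }a\geq1,\ b\geq2,\ a+b\geq d.
\]
Thus the only possibly nonzero differential entering or leaving either of the positions $(0,d)$ and $(d,1)$ is $\partial\colon E_d^{0,d}\to E_d^{d,1}$. Its kernel $E_\infty^{0,d}$ is a quotient of $H^d_\fM(N)$, and its cokernel $E_\infty^{d,1}$ is a submodule of $H^{d+1}_\fM(N)$.
\end{proof}

\begin{proposition}\label{chase}
With $c$ as in Lemma~\ref{colon}, $\bc^2$ kills every null element of $H^d_\fm(H^1_{B_+}(\tB))$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{sequence} to $\tB$ and to each $F^e_*B$. Let $\xi$ be null. Its image in $H^{d+1}_\fM(\tB)$ is null, hence killed by $\bc$. So $\bc\xi=\partial\zeta$ for some $\zeta\in H^d_{B_+}(\tB)$. For each $e$ we have $\partial\zeta_e=0$, so $\zeta_e$ comes from $F^e_*H^d_\fM(B)$, which is killed by $F^e_*c$. Thus $\bc\zeta$ is null, and $\bc\zeta=0$ by Lemma~\ref{degree}. Therefore $\bc^2\xi=\partial(\bc\zeta)=0$.
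\end{proof}

\section{Equality of the two test ideals}\label{equality}

We first transfer Proposition~\ref{chase} to the injective hull. This is possible because, for a suitable $B$, the part of $H^1_{B_+}(B)$ of degree $-1$ agrees with $\omega$ in codimension $1$.

\subsection{Null elements and the injective hull}

\begin{theorem}\label{key}
Suppose that $d\geq2$ and that \eqref{star} holds. Then there is $0\neq c\in R$ such that $\bc$ kills every null element of $E\otimes_R\tR$.
\end{theorem}

\begin{proof}
Let $B=R[Kt,K^{(m)}t^m]$. This ring is finite over $R[K^{(m)}t^m]$, so its fiber over a prime $P$ has dimension at most $\ell_P(K^{(m)})$. If $\Ht P\leq1$, then $B_P=R_P[at]$, where $a$ generates $KR_P$. Hence \eqref{star} implies \eqref{small}.

We have $H^1_{B_+}(B)=D/B$, where $D\subseteq L[t,t^{-1}]$ is the graded ring of sections of $\Spec B\setminus V(B_+)$. For $n\geq1$, write the part of $D/B$ of degree $-n$ as $W_nt^{-n}$ with $W_n\subseteq L$. At a prime $P$ of height at most $1$ we have $D_P=R_P[at,(at)^{-1}]$. So $W_n\subseteq K^{(-n)}$, with equality at all such primes. Put $W=W_1\subseteq\omega$. By (V2) and (V3),
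\[
E\otimes_RN\cong H^d_\fm(W\otimes_RN)
\]
naturally in the $R$-module $N$.

Consider the $R$-linear maps
\[
W\otimes_R\tR\xrightarrow{\ \alpha\ }H^1_{B_+}(\tB)\xrightarrow{\ \beta\ }\prod_eF^e_*K^{(-q)}.
\]
Here $\alpha$ is the $\tR$-linear extension of $Wt^{-1}\subseteq H^1_{B_+}(B)\to H^1_{B_+}(\tB)$. The map $\beta$ takes the $e$th component, which lies in $F^e_*(D/B)$, and extracts the coefficient of $t^{-q}$. The $e$th component of $\alpha(w\otimes r)$ is the class of $r_ew^qt^{-q}$, so $\beta\alpha(w\otimes r)=(r_ew^q)_e$.

We claim that $\beta\alpha$ is an isomorphism at each prime $P$ of height at most $1$. Choose $w\in W$ generating $\omega_P$, and $s\in R\setminus P$ with $s\omega\subseteq Rw$. Then $s^qK^{(-q)}\subseteq Rw^q$ for all $q$, as one checks at the primes of height $1$. So the injective map $\tR\to\prod_eF^e_*K^{(-q)}$, $r\mapsto\beta\alpha(w\otimes r)$, has cokernel killed by $s$, and it is an isomorphism at $P$. The map $\tR\to W\otimes_R\tR$, $r\mapsto w\otimes r$, is also an isomorphism at $P$. This proves the claim.

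By (V2), $H^d_\fm(\beta\alpha)$ is an isomorphism. Therefore the $\tR$-linear map
\[
H^d_\fm(\alpha)\colon E\otimes_R\tR\longrightarrow H^d_\fm\bigl(H^1_{B_+}(\tB)\bigr)
\]
is injective. It takes null elements to null elements, because the $e$th component of $\alpha$ factors through $W\otimes_RF^e_*R$. The theorem now follows from Proposition~\ref{chase}, after renaming $c^2$ as $c$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{B}]
Case (a) implies \eqref{star} directly, and case (b) implies it by Lemma~\ref{spread}. If $d\leq1$, then $R$ is regular and $0^*_E=0$. So assume $d\geq2$, and take $c$ from Theorem~\ref{key}.

Let $\eta\in0^*_E$, say $\eta\otimes F^e_*b=0$ for all $e\geq e_0$, where $b\neq0$. Define $r\in\tR$ by $r_e=b$ for $e\geq e_0$ and $r_e=0$ otherwise. Then $\eta\otimes r$ is null, so $\eta\otimes\bc r=0$ in $E\otimes_R\tR$. Since tensor products commute with direct limits, $\eta\otimes\bc r=0$ already in $M\otimes_R\tR$ for some finitely generated $M\subseteq E$ containing $\eta$. Taking components gives $\eta\otimes F^e_*(cb)=0$ in $M\otimes_RF^e_*R$ for all $e\geq e_0$. Hence $\eta\in0^*_M\subseteq0^{*,fg}_E$. The remaining assertions follow from Section~\ref{tight}.
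\end{proof}

To deduce Theorem~\ref{A} we quote the following published results, all of which are also used in \cite{AP19}.
\begin{enumerate}
\item[(G1)] A weakly $F$-regular ring is normal \cite[Section~5]{HH90}. If it is also excellent, local, and of dimension $2$, then it is a rational singularity \cite[Theorem~3.1]{Smi}, and so its divisor class group is finite \cite[Proposition~17.1]{Lip}.
\item[(G2)] Let $S$ be a strongly $F$-regular local ring essentially of finite type over a field $\Bbbk$. There is a purely inseparable extension $\Bbbk\subseteq\Bbbk'$, with $\Bbbk'$ $F$-finite, such that the local ring $S\otimes_\Bbbk\Bbbk'$ is strongly $F$-regular. This is the $\Gamma$-construction; see \cite[Section~6]{HH94} and \cite[Corollary~3.31]{Has}.
\item[(G3)] If $S$ is a strongly $F$-regular local ring essentially of finite type over an $F$-finite field, then $(\Spec S,\Delta)$ is klt for some effective $\Q$-divisor $\Delta$; see \cite[Corollary~6.9]{SS} and \cite[Theorem~3.3]{HW}.
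\item[(G4)] Let $(X,\Delta)$ be a klt pair, where $X$ is the localization at a point of codimension $3$ of a quasi-projective variety over a field of characteristic $p>5$. Then $\bigoplus_{n\geq0}\cO_X(nD)$ is finitely generated for every Weil divisor $D$ \cite[Corollary~1.12]{DW}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{A}]
The ring $R$ is an excellent normal domain and a homomorphic image of a regular local ring. By Theorem~\ref{B}(b), it suffices to show that the anti-canonical algebra of $S=R_P$ is Noetherian whenever $\Ht P\leq3$. If $\Ht P\leq2$, then some $K^{(m)}S$ is principal by (G1), and the algebra is generated in degrees at most $m$.

Let $\Ht P=3$. By the case just treated, Theorem~\ref{B}(b) applies to the weakly $F$-regular ring $S$, so $S$ is strongly $F$-regular. Let $S'=S\otimes_\Bbbk\Bbbk'$ be as in (G2). Reflexive hulls commute with flat base change, so $\bigl(\bigoplus_nK^{(n)}S\bigr)\otimes_SS'=\bigoplus_n(KS')^{(n)}$. This ring is Noetherian by (G3) and (G4). Since $S\to S'$ is faithfully flat, $\bigoplus_nK^{(n)}S$ is Noetherian too.
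\end{proof}

\section{$F$-signature as a relative Hilbert-Kunz multiplicity}\label{signature}

\subsection{Background on splitting numbers}
Let $R$ be an $F$-finite weakly $F$-regular local ring. It is an excellent normal domain, and it is a homomorphic image of a regular local ring by \cite[Remark~13.6]{Gab}. Let $\eta$ generate the socle of $E$, and set
\[
I_e=\{r\in R\mid\eta\otimes F^e_*r=0\text{ in }E\otimes_RF^e_*R\}.
\]
Then $I_e^{[p^{f}]}\subseteq I_{e+f}$ for all $f\geq 0$. Writing $\lambda$ for length, we have $a_e(R)/\rank F^e_*R=\lambda(R/I_e)/q^d$. These numbers converge to $s(R)$, and for an $\fm$-primary ideal $J$ the numbers $\lambda(R/J^{[q]})/q^d$ converge to $\ehk(J)$. See \cite{PT} for these facts.

By \cite{Hoc}, $R$ has a descending chain $J_1\supseteq J_2\supseteq\cdots$ of irreducible $\fm$-primary ideals cofinal with the powers of $\fm$. So $E$ is the increasing union of the modules $M_s=(0:_EJ_s)\cong R/J_s$. Let $u_s\in R$ represent $\eta\in M_s$. For fixed $e$, the ideals
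\[
I_{e,s}=(J_s^{[q]}:u_s^q)=\{r\in R\mid\eta\otimes F^e_*r=0\text{ in }M_s\otimes_RF^e_*R\}
\]
increase with $s$ and equal $I_e$ for $s\gg0$.

\subsection{Uniform stabilization}

\begin{proof}[Proof of Theorem~\ref{C}]
If $d\leq1$, then $R$ is regular and we take $J=\fm$ and $u=1$. Let $d\geq2$, and take $c$ from Theorem~\ref{key}. Since $R/I_{e,s}\cong(J_s,u_s)^{[q]}/J_s^{[q]}$, it suffices to find one $s$ with $I_{e,s}=I_e$ for all $e$.

Let $s(e)\geq1$ be least with $cI_e\subseteq I_{e,s(e)}$. If $s(e)>1$, choose $r_e\in I_e$ with $cr_e\notin I_{e,s(e)-1}$; otherwise put $r_e=0$. With $r=(r_e)$, the element $\eta\otimes r$ is null. So $\eta\otimes\bc r$ vanishes in $E\otimes_R\tR$, and hence in $M_s\otimes_R\tR$ for some $s$. Then $cr_e\in I_{e,s}$ for all $e$, which forces $s(e)\leq s$. Thus $cI_e\subseteq I_{e,s}$ for all $e$.

Now let $x\in I_e$. For every $f$ we have $x^{p^f}\in I_{e+f}$, so $c(xu_s^q)^{p^f}\in(J_s^{[q]})^{[p^f]}$. Therefore $xu_s^q\in(J_s^{[q]})^*=J_s^{[q]}$, that is, $x\in I_{e,s}$.
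\end{proof}

\section{An example and a question}\label{questions}

We return to the common exponent in Theorem~\ref{B}(a). Let $I$ be an ideal of pure height $1$ in an excellent normal domain of any characteristic. According to \cite[Proposition~2.10]{AP19}, the symbolic Rees algebra of $I$ is Noetherian if $I$ has analytic spread at most $2$ and its class is torsion in codimension $2$. The last application of the analytic spread criterion in that proof checks certain primes of height $2$, but not the primes containing them. The conclusion can fail.

\begin{example}\label{example}
Let $X$ be a complex elliptic K3 surface whose Picard lattice is the orthogonal sum of a hyperbolic plane, spanned by a fiber $F$ and a section $C$, and of $\Z v$ with $v^2=-16$. Such surfaces exist; see \cite[Chapters~11 and~14]{Huy}. Let $\pi\colon X\to Y$ contract $C$ to a node, and put $D=\pi_*F$. Then $2D$ is Cartier and $\pi^*(2D)=2F+C$.

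If $\Gamma=xC+yF+zv$ is a $(-2)$-curve other than $C$ and $n=\Gamma\cdot C$, then $x^2+nx+1=8z^2$. Reduction modulo $4$ excludes $n=0$ and $n=1$, so $\pi(\Gamma)^2=-2+n^2/2\geq0$. Thus $Y$ has no curve of negative self-intersection, and its pseudo-effective cone is the closed positive cone of the form $2s^2-16u^2$. Both boundary rays are irrational. Hence, for an ample Cartier divisor $H$ not proportional to $D$, the ring $\bigoplus_{n\geq0,\,j\in\Z}H^0(Y,nD+jH)$ is not finitely generated.

Let $R$ be the local ring at the vertex of $\bigoplus_jH^0(Y,jH)$, a normal domain of dimension $3$. Let $I$ be an ideal of pure height $1$ isomorphic to the localization of $\bigoplus_jH^0(Y,D+jH)$. Its symbolic Rees algebra is not Noetherian, and $I^{(2)}$ is locally principal on the punctured spectrum.

Two fibers give an exact sequence $0\to\cO_X(-F)\to\cO_X^2\to\cO_X(F)\to0$. Since $F\cdot C=1$, we have $R^1\pi_*\cO_X(-F)=0$ and $\pi_*\cO_X(F)=\cO_Y(D)$. So two elements $a,b\in I$ generate $I$ on the punctured spectrum. The integral closure of $(a,b)$ has no associated prime of height $3$ by McAdam's theorem \cite[Section~5.4]{HS}, so it contains $I$. Therefore $I$ has analytic spread at most $2$.
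\end{example}

This example refutes only the auxiliary proposition and says nothing about test ideals. Hypothesis \eqref{star} entered our argument only through the vanishing in Lemma~\ref{sequence}. Without it, one must also control the null elements of $H^{d-b}_\fm(H^b_{B_+}(\tB))$ for $2\leq b<d$. The first case to consider is the following.

\begin{question}
Suppose that $K^{(m)}$ has analytic spread at most $2$ on the punctured spectrum and that $K^{(m')}$ is principal in codimension $2$, but that no exponent satisfies \eqref{star}. Is $0^*_E=0^{*,fg}_E$?
\end{question}

\end{document}
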